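\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Ewald's conjecture for wedges of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ewald's conjecture, and Nill's generalization of it, for every smooth lattice polytope that is combinatorially an iterated wedge of a polygon. There is no restriction on the dimension or the Picard number. We also show that Ewald's conjecture implies the generating form of Nill's conjecture and the neatness of all smooth polytopes.
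\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a lattice. A full-dimensional lattice polytope $P\subset M_\R$ is \emph{smooth} if the primitive facet normals at each vertex form a basis of the dual lattice. For an interior lattice point $z$ of $P$, put
\[
    \E(P,z)=\{u\in M \mid z+u\in P \text{ and } z-u\in P\}.
\]
A basis of $M$ contained in this set is called an \emph{Ewald basis} at $z$. A smooth polytope is \emph{monotone} if it has a lattice point $z$ at lattice distance one from every facet, and then we simply write $\E(P)$. Monotone polytopes are the anticanonical polytopes of toric Fano manifolds.

Ewald \cite{Ew} conjectured in 1988 that every monotone polytope has an Ewald basis. Equivalently, every smooth Fano $n$-polytope can be moved into $[-1,1]^n$ by a lattice automorphism. Nill conjectured that every smooth polytope has an Ewald basis at each of its interior lattice points; see \cite{CPS}. The set $\E(P)$ also governs the displacement of Lagrangian fibers by probes \cite{Mc}.

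Let us recall what is known. {\O}bro \cite{Ob} verified Ewald's conjecture by computer up to dimension seven. Crespo, Pelayo and Santos \cite{CPS} proved it for deeply monotone polytopes, studied its behavior in bundles, and proved Nill's conjecture for polygons. Tu proved it when the facet normals form a unimodular configuration, a class that contains the deeply monotone polytopes. For unimodular defect at most two, he obtained the weaker conclusion $\E(P)\ne\{0\}$. See \cite{Tu} for both results.

We do not settle either conjecture in general. We prove both for a family of combinatorial types, with no assumption on the facet normals. The \emph{underlying complex} of a smooth polytope is the simplicial complex of its normal fan. Let $C_m$ be the boundary complex of an $m$-gon, and let $C_m(J)$ be its iterated wedge, defined in Section~\ref{sec:wedge}.

\begin{theorem}\label{thm:main}
    Let $P$ be a smooth polytope whose underlying complex is $C_m(J)$, where $m\ge3$ and $J\in\Z_{>0}^m$. Then $P$ has an Ewald basis at every interior lattice point. In particular, Ewald's conjecture holds for all toric Fano manifolds over $C_m(J)$.
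\end{theorem}

For each Picard number at least five, the theorem covers toric Fano manifolds that are neither unimodular nor total spaces of toric bundles; see Example~\ref{exa:new}.

Wedges also show that the two conjectures are closer than they look. Let $P=\{x\mid Ax\le c\}$ be a smooth polytope with the origin in its interior, where the rows of $A$ are the primitive facet normals, and put $P_b=\{x\mid Ax\le c+b\}$. Following \cite{CPS}, we call $P$ \emph{neat} if $P_b\cap(-P_{-b})$ contains a lattice point whenever $b$ is integral and both $P_b$ and $P_{-b}$ have the same normal fan as $P$. It is shown in \cite{CPS} that Oda's conjecture implies that all smooth polytopes are neat. Ewald's conjecture implies this too.

\begin{theorem}\label{thm:reduction}
    The following statements are equivalent.
    \begin{enumerate}
        \item For every smooth polytope $P$ and every interior lattice point $z$, the set $\E(P,z)$ generates the lattice.
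        \item For every monotone polytope $P$, the set $\E(P)$ generates the lattice.
        \item For every monotone polytope $P$, the product $P\times[-1,1]^k$ has an Ewald basis for some $k\ge0$.
    \end{enumerate}
    They follow from Ewald's conjecture, and they imply that every smooth polytope with the origin in its interior is neat.
\end{theorem}

Thus one smooth polytope violating (1), monotone or not, would disprove Ewald's conjecture. The two theorems suggest the following.

\begin{question}
    Suppose that Nill's conjecture holds for all smooth polytopes with underlying complex $K$. Does it hold for all those with underlying complex $K(J)$?
\end{question}

Section~\ref{sec:wedge} describes wedges in Gale coordinates. Section~\ref{sec:class} gives a normal form for the polytopes in Theorem~\ref{thm:main}. The two theorems are proved in Sections~\ref{sec:basis} and~\ref{sec:reduction}.

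\section{Gale coordinates and canonical wedges}\label{sec:wedge}

Let $P$ be a smooth polytope with $r$ facets and primitive inner normals $v_1,\dotsc,v_r$. We identify $u\in M$ with $(\langle u,v_i\rangle)_i\in\Z^r$. This gives an exact sequence
\[
    0\longrightarrow M\longrightarrow \Z^r\xrightarrow{\ \deg\ } G\longrightarrow 0
\]
with $G$ free. The degree $D_i$ of the $i$th unit vector is the \emph{class} of the $i$th facet. Recording lattice distances from the facets identifies $P$ with
\begin{equation}\label{eq:gale}
    \{y\in\R_{\ge0}^r \mid \deg y=L\}
\end{equation}
for some $L\in G$. At each vertex, the classes of the facets not containing it form a basis of $G$, and $L$ has positive coordinates in this basis. The interior lattice points are the integral points $z$ of \eqref{eq:gale} with all entries positive, and
\[
    \E(P,z)=\{u\in\Z^r \mid \deg u=0,\ |u|\le z\}.
\]
Absolute values and inequalities between vectors are always taken entrywise.

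Let $K$ be a pure simplicial complex on $\{1,\dotsc,r\}$, and let $J=(j_1,\dotsc,j_r)\in\Z_{>0}^r$. The \emph{iterated wedge} $K(J)$ of \cite{BBCG} has vertices $(i,k)$ with $1\le k\le j_i$, which we call the \emph{copies} of $i$. The complements of its maximal faces are obtained from the complements of maximal faces of $K$ by choosing one copy of each element. For a vector $y$ indexed by the copies, define $\pi(y)\in\R^r$ by $\pi(y)_i=\sum_k y_{i,k}$.

If $K$ is the underlying complex of $P$, the \emph{canonical wedge} of $P$ is
\[
    P(J)=\{y\ge0 \mid \deg\pi(y)=L\}.
\]
A point of a polytope of the form \eqref{eq:gale} is a vertex exactly when the classes indexed by its support are linearly independent. So the vertices of $P(J)$ arise from those of $P$ by placing each nonzero entry on a single copy. It follows that $P(J)$ is smooth, with underlying complex $K(J)$.

\begin{lemma}\label{lem:canonical}
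    Let $z$ be an interior lattice point of $P(J)$.
    \begin{enumerate}
        \item The map $\pi$ sends the lattice of $P(J)$ onto $M$, and it sends $\E(P(J),z)$ onto $\E(P,\pi(z))$.
        \item If $P$ has an Ewald basis at $\pi(z)$, then $P(J)$ has one at $z$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Surjectivity on the lattices is clear. An integer has absolute value at most $\sum_k z_{i,k}$ if and only if it is a sum of integers $u_{i,k}$ with $|u_{i,k}|\le z_{i,k}$. This proves (1).

    Let $\epsilon_{i,k}$ denote the unit vectors. The vectors $\epsilon_{i,k}-\epsilon_{i,1}$ with $k\ge2$ form a basis of the integral kernel of $\pi$. They lie in $\E(P(J),z)$, because every entry of $z$ is at least one. To prove (2), add to them lifts of an Ewald basis of $P$, chosen by (1).
\end{proof}

The next observation is a smooth version of the construction of Haase and Melnikov \cite{HM}, who used wedges to lower the distances from a point to the facets.

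\begin{lemma}\label{lem:monotone}
    If $z$ is an interior lattice point of $P$, then the canonical wedge $P(z)$, formed with $J=z$, is monotone. Moreover, $\pi(\E(P(z)))=\E(P,z)$.
\end{lemma}

\begin{proof}
    The vector with all entries equal to one is mapped to $z$ by $\pi$. Hence it is a point of $P(z)$ at distance one from every facet. Now apply Lemma~\ref{lem:canonical}(1).
\end{proof}

\begin{example}\label{exa:new}
    Let $Q$ be a smooth $m$-gon with $m\ge7$, and let $z$ be an interior lattice point. Then $Q(z)$ defines a toric Fano manifold over $C_m(z)$ of Picard number $m-2$.

    A unimodular set of primitive vectors in $\Z^2$ has at most six elements. Hence $|\det(v_h,v_i)|\ge2$ for some $h$ and $i$. Take all copies of $h$ and $i$, and all but one copy of every other index. The corresponding normals of $Q(z)$ have determinant $\pm\det(v_h,v_i)$, so $Q(z)$ is not unimodular.

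    The minimal non-faces of $C_m(z)$ are the sets of all copies of two non-adjacent vertices of $C_m$. Since the complement of the $m$-cycle is connected, $C_m(z)$ is not a join. So the manifold is not a toric bundle with base and fiber of positive dimension.
\end{example}

\section{The Normal Form}\label{sec:class}

Not every smooth polytope with underlying complex $C_m(J)$ is a canonical wedge. The fans over $C_m(J)$ were classified by Choi and Park \cite[Propositions~3.1 and~3.2]{CP}. We need their classification in Gale coordinates, and we include a proof in that form.

Let $Q$ be a smooth polygon with normals $v_1,\dotsc,v_m$ in cyclic order. Suppose that $-v_i$ is also a normal. The line $\R v_i$ divides the other $m-2$ indices into two nonempty cyclic intervals, the \emph{sides} of $i$. Let $\eta\in M\subset\Z^m$ be a primitive vector with $\eta_i=0$, and write
\begin{equation}\label{eq:N}
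    \eta=n^+-n^-,\qquad N=\deg n^+=\deg n^-,
\end{equation}
where $n^+$ and $n^-$ are the positive and negative parts of $\eta$. Their supports are the two sides. We call $N$ the \emph{segment class} at $i$. It has the following two properties.
\begin{enumerate}[(a)]
    \item The only nonnegative integral vectors of degree $N$ are $n^+$ and $n^-$. Indeed, such a vector is $n^-+u$ with $u\in M$ nonnegative on both $v_i$ and $-v_i$. Hence $u=t\eta$ with $t\in\Z$, and nonnegativity gives $0\le t\le1$.
    \item The class $N$ is primitive in $G$. Indeed, the classes indexed by one side are part of a basis of $G$, and $|\eta_{i\pm1}|=1$.
\end{enumerate}

Now let $P$ have underlying complex $C_m(J)$ and classes $D_{i,k}\in G$. A \emph{selection} is a choice of one copy of each $i$. The points of $P$ supported on a selection form a face, which is a smooth $m$-gon. In its description \eqref{eq:gale}, the group is $G$, the degree is $L$, and the classes are those of the selected copies.

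\begin{proposition}\label{prop:normal}
    Either $P$ is a canonical wedge of a smooth $m$-gon, or the following holds after relabeling. The copies $(i,1)$ select a polygon $Q$ with $v_q=-v_1$ for some $q$, and
    \begin{equation}\label{eq:normal}
        D_{i,k}=D_{i,1}-e_{i,k}N.
    \end{equation}
    Here $N$ is the segment class of $Q$ at $1$, the $e_{i,k}$ are nonnegative integers, and $e_{i,k}=0$ for $i\notin\{1,q\}$.
\end{proposition}

\begin{proof}
    Call $i$ \emph{active} if its copies do not all have the same class. If no index is active, then $P$ is a canonical wedge. So let $i$ be active. Fix any selection, with classes $D_1,\dotsc,D_m$ and normals $v_1,\dotsc,v_m$. Let $D_i'\ne D_i$ be the class of another copy of $i$.

    We first show that $-v_i$ is a normal, and that $D_i'-D_i$ is an integral multiple of the segment class at $i$. Let $\{h,h+1\}$ be an edge of $C_m$ not containing $i$. The classes $D_j$ with $j\ne h,h+1$ form a basis of $G$, and they still do when $D_i$ is replaced by $D_i'$. Thus the $D_i$-coordinate of $D_i'$ is $\pm1$. It is $+1$, because $L$ has positive coordinates in both bases. So the $D_i$-coordinate of $D_i'-D_i$ vanishes.

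    Write $D_i'-D_i=\deg a$ with $a\in\Z^m$. For each $h$, let $u_h$ be the vector of the lattice of the polygon that agrees with $a$ in the entries $h$ and $h+1$. Then $a-u_h$ lists the coordinates of $D_i'-D_i$ in the basis $\{D_j\mid j\ne h,h+1\}$. Therefore
    \[
        \langle u_h,v_i\rangle=a_i\qquad\text{for all }h.
    \]
    The difference $u_h-u_{h-1}$ vanishes on $v_h$ and on $v_i$, so it is zero unless $v_h=\pm v_i$. If $-v_i$ were not a normal, all the $u_h$ would equal $a$, and we would get $D_i'=D_i$. Hence $-v_i$ is a normal, and $u_h$ takes one value on each half-plane bounded by $\R v_i$. The two values differ by an integral multiple of $\eta$. Subtracting the appropriate one from $a$ leaves an integral multiple of $n^+$, as required.

    The differences between classes of copies of $i$ do not depend on the selection. By (b), they determine the segment class at $i$ up to sign. Since $P$ is bounded, a nonzero class and its negative cannot both be degrees of nonnegative vectors. So the segment class is independent of the selection, and we denote it by $N_i$.

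    Next let $h\ne i$ be another active index. We claim that $v_h=-v_i$. Suppose not. Let $A$ be the side of $i$ containing $h$, and let $B$ be the other side. Change the selection only at $h$, to a copy of class $D_h'\ne D_h$. The nonnegative integral vector of degree $N_i$ with support $B$ has the same degree in the new selection. By (a), the set $B$ is still a side of $i$, and hence so is $A$. The two selections thus give
    \[
        N_i=\sum_{j\in A}c_jD_j=c_h'D_h'+\sum_{j\in A\setminus\{h\}}c_j'D_j
    \]
    with positive coefficients. It follows that $D_h'-D_h$, and therefore $N_h$, lies in the real span of $\{D_j\mid j\in A\}$.

    In the original selection, let $w$ be a primitive lattice vector vanishing on $v_h$. Then $N_h$ is the degree of the vector with entries $\max(\langle w,v_j\rangle,0)$. By the last paragraph, these entries agree with a linear function of $v_j$ for all $j\notin A$. In particular, the entries at $v_i$ and $-v_i$ add up to zero. But their sum is $|\langle w,v_i\rangle|$, which is nonzero. This proves the claim.

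    So there are at most two active indices. If there are two, they are opposite in every selection and have the same segment class $N$. The classes of the copies of an active index lie in one coset of $\Z N$. Select a copy whose class is furthest in the direction of $N$, and label it $(i,1)$. After a cyclic relabeling of $C_m$, we obtain \eqref{eq:normal}.
\end{proof}

\section{The Ewald Basis: a proof of Theorem~\ref{thm:main}}\label{sec:basis}

We use the two-dimensional case of Nill's conjecture.

\begin{theorem}[\cite{CPS}]\label{thm:polygon}
    A smooth polygon has an Ewald basis at each of its interior lattice points.
\end{theorem}

By Lemma~\ref{lem:canonical}(2), this settles the canonical wedges. So assume that $P$ is as in \eqref{eq:normal}. Then $P$ is a canonical wedge of its face on which the copies $(i,k)$ with $i\notin\{1,q\}$ and $k\ge2$ vanish. Using Lemma~\ref{lem:canonical}(2) again, we may assume that $j_i=1$ for $i\notin\{1,q\}$.

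We regard $\Z^m$ as the set of integral vectors supported on the copies $(i,1)$. The other copies are called \emph{extra}. In particular, the lattice $M_Q$ of $Q$ is a sublattice of the lattice $M$ of $P$. Put
\[
    \lambda(u)=\sum_{i,k}e_{i,k}u_{i,k},\qquad\text{so that}\qquad \deg u=\deg\pi(u)-\lambda(u)N.
\]
Fix an interior lattice point $z$ of $P$, and write
\[
    Z=\pi(z),\qquad \Lambda=\lambda(z).
\]
Since the $e_{i,k}$ are nonnegative and the $z_{i,k}$ are positive integers, we have
\begin{equation}\label{eq:bounds}
    e_{i,k}\le\Lambda,\qquad\text{and}\qquad |\lambda(u)|\le\Lambda\ \text{ whenever } |u|\le z.
\end{equation}

Let $Q_\Lambda=\{y\in\R_{\ge0}^m\mid\deg y=L+\Lambda N\}$. The line $\R v_1$ is a union of two rays of the normal fan of $Q$. Therefore $Q_\Lambda$ is the Minkowski sum of $Q$ and the segment $\Lambda[n^-,n^+]$, and it has the same normal fan as $Q$. The point $Z$ is an interior lattice point of this smooth polygon. Define the positive numbers
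\[
    U^+=\min\{Z_i/n_i^+\mid n_i^+>0\},\qquad U^-=\min\{Z_i/n_i^-\mid n_i^->0\}.
\]
The following estimate provides the room needed to compensate for $\lambda$.

\begin{lemma}\label{lem:chord}
    We have $U^++U^-\ge\Lambda+1$. Consequently, $\lfloor U^+\rfloor+\lfloor U^-\rfloor\ge\Lambda$.
\end{lemma}

\begin{proof}
    The point $Z+t\eta$ lies in $Q_\Lambda$ exactly when $-U^+\le t\le U^-$. So $U^++U^-$ is the lattice length of the chord through $Z$ in the direction $\eta$. The edges $1$ and $q$ of $Q_\Lambda$ are parallel to this chord. Each is longer by $\Lambda$ than the corresponding edge of $Q$, so each has length at least $\Lambda+1$. By convexity, so does every parallel chord between them. Finally, the integer $\lfloor U^+\rfloor+\lfloor U^-\rfloor$ is greater than $U^++U^--2\ge\Lambda-1$.
\end{proof}

We distinguish two cases, according to whether $\eta$ belongs to $\E(P,z)$.

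\begin{proposition}\label{prop:far}
    If $U^+\ge1$ and $U^-\ge1$, then $P$ has an Ewald basis at $z$.
\end{proposition}

\begin{proof}
    The hypothesis says that $|\eta|\le Z$. Since $\eta_1=\eta_q=0$, the vector $\eta$ belongs to both $\E(Q_\Lambda,Z)$ and $\E(P,z)$.

    By Theorem~\ref{thm:polygon} and symmetry, there is $w\in\E(Q_\Lambda,Z)$ with $w_1\ge1$. We may assume that $w_1=1$. Indeed, suppose that $w_1\ge2$. The triangle with vertices $w,\eta,-\eta$ meets the line $\{u_1=1\}$ in a segment of lattice length $2(1-1/w_1)\ge1$. The lattice points on this line form a coset of $\Z\eta$, so the segment contains one of them. By convexity, that point lies in $\E(Q_\Lambda,Z)$.

    Now $w_1=1$ and $w_q=-1$, so $|w|\le z$ when $w$ is placed on the copies $(i,1)$. Thus $\eta$ and $w$ form a basis of $M_Q$ contained in $\E(P,z)$.

    Let $(i,k)$ be an extra copy. By \eqref{eq:bounds} and Lemma~\ref{lem:chord}, we can write $e_{i,k}=b^++b^-$ with integers $0\le b^\pm\le U^\pm$. Put
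    \[
        u^{i,k}=\epsilon_{i,k}-\epsilon_{i,1}+b^+n^++b^-n^-.
    \]
    This vector has degree zero by \eqref{eq:N} and \eqref{eq:normal}. Its four summands have disjoint supports, and each is bounded by $z$ in absolute value. Hence $u^{i,k}\in\E(P,z)$.

    The projection of $M$ to the extra coordinates has kernel $M_Q$, and it sends the vectors $u^{i,k}$ to the unit vectors. So these vectors, together with $\eta$ and $w$, form a basis of $M$.
\end{proof}

\begin{proposition}\label{prop:near}
    If $U^+<1$ or $U^-<1$, then $P$ has an Ewald basis at $z$.
\end{proposition}

\begin{proof}
    After changing the sign of $\eta$ if necessary, we may assume that $U^+<1$. Then $U^->\Lambda$ by Lemma~\ref{lem:chord}. Hence
    \[
        Z^0=Z-\Lambda n^-
    \]
    has positive entries. Its degree is $L$, so it is an interior lattice point of $Q$. Consider the homomorphism
    \[
        \varphi\colon M\to M_Q,\qquad \varphi(u)=\pi(u)-\lambda(u)n^-.
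    \]

    We first find a basis of its kernel. For each extra copy, put
    \[
        u^{i,k}=\epsilon_{i,k}-\epsilon_{i,1}+e_{i,k}n^-.
    \]
    This vector has degree zero and lies in $\ker\varphi$. It belongs to $\E(P,z)$, because $e_{i,k}\le\Lambda<U^-$. The map $\varphi$ is the identity on $M_Q$, so an element of $\ker\varphi$ is determined by its extra coordinates. Therefore the $u^{i,k}$ form a basis of $\ker\varphi$.

    Next we lift an arbitrary $w\in\E(Q,Z^0)$. For $i\in\{1,q\}$ we have $|w_i|\le Z_i^0=Z_i$, so there are integers $u_{i,k}$ with
    \[
        \sum_k u_{i,k}=w_i,\qquad |u_{i,k}|\le z_{i,k}.
    \]
    These entries already determine $\lambda(u)$, and $|\lambda(u)|\le\Lambda$. For $i\notin\{1,q\}$, define
    \[
        u_{i,1}=w_i+\lambda(u)n_i^-.
    \]
    Then $|u_{i,1}|\le Z_i^0+\Lambda n_i^-=z_{i,1}$. Moreover $\pi(u)=w+\lambda(u)n^-$, so $\deg u=0$ and $\varphi(u)=w$. Thus $w$ lifts to $\E(P,z)$.

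    By Theorem~\ref{thm:polygon}, the set $\E(Q,Z^0)$ contains a basis of $M_Q$. The lifts of its two elements, together with the $u^{i,k}$, form an Ewald basis at $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Proposition~\ref{prop:normal}, Lemma~\ref{lem:canonical} and Theorem~\ref{thm:polygon} reduce the statement to the setting of this section. Propositions~\ref{prop:far} and~\ref{prop:near} cover all cases there. For the last assertion, apply the result to the anticanonical polytope.
\end{proof}

\section{The Reduction: a proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

Clearly (1) implies (2). Conversely, assume (2), and let $z$ be an interior lattice point of a smooth polytope $P$. By Lemma~\ref{lem:monotone}, the polytope $P(z)$ is monotone, so $\E(P(z))$ generates its lattice. The map $\pi$ sends this lattice onto $M$, and it sends $\E(P(z))$ onto $\E(P,z)$. This proves (1).

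For a monotone polytope $P$ we have
\[
    \E(P\times[-1,1]^k)=\E(P)\times\{-1,0,1\}^k.
\]
Projecting to the first factor shows that (3) implies (2).

Now assume (2), and choose a basis $b_1,\dotsc,b_n$ of $M$. Since $\E(P)$ is symmetric and generates $M$, we can write
\[
    b_s=u_{s,1}+\dotsb+u_{s,r_s}\qquad\text{with } u_{s,t}\in\E(P),
\]
repetitions being allowed. Put $k=\sum_s(r_s-1)$. Label the unit vectors of $\Z^k$ as $f_{s,t}$ with $1\le t<r_s$, and set $f_{s,0}=f_{s,r_s}=0$. The $n+k$ vectors
\[
    (u_{s,t},\ f_{s,t}-f_{s,t-1}),\qquad 1\le s\le n,\quad 1\le t\le r_s,
\]
belong to $\E(P\times[-1,1]^k)$. For fixed $s$ their sum is $(b_s,0)$, so the group they generate contains $M\times\{0\}$. By induction on $t$, it then contains every $(0,f_{s,t})$. Hence these vectors form a basis of $M\times\Z^k$, and (3) holds.

Ewald's conjecture is statement (3) with $k=0$, so it implies all three statements.

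Finally, assume (1). Let $P=\{x\mid Ax\le c\}$ and $b$ be as in the definition of neatness, and consider
\[
    \widetilde P=\{(x,t)\mid -1\le t\le1,\ Ax\le c+tb\}.
\]
The two extreme slices $P_b$ and $P_{-b}$ have the normal fan of $P$, and hence so do all slices between them. Each vertex of $\widetilde P$ therefore lies on one of the facets $t=\pm1$, and its other facets correspond to the facets of $P$ at a vertex. Thus $\widetilde P$ is smooth. It has the origin in its interior.

By (1), the set $\E(\widetilde P,0)$ is not contained in the hyperplane $t=0$. By symmetry, it contains a point $(x,1)$. Then $x\in P_b$ and $-x\in P_{-b}$, so $P$ is neat. \qed

\end{document}
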